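\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ric}{\textnormal{Ric}}
\newcommand{\Rm}{\textnormal{Rm}}
\newcommand{\tr}{\textnormal{tr}}
\newcommand{\at}{\widetilde{a}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Logarithmically flat tubes]{Logarithmically flat tube hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a family of real-algebraic strictly pseudoconvex tube
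hypersurfaces and determine exactly which of them have a Bergman kernel
without logarithmic term. The smallest such is a quartic in $\C^3$ whose
Chern--Moser tensor has three distinct eigenvalues on a dense open set. The
underlying K\"ahler surface has the Tian--Yau--Zelditch coefficients of flat
space, yet it is locally neither flat nor a multiple of the Simanca metric.
\end{abstract}

\maketitle

\section{Introduction}

The logarithmic singularity of the Bergman kernel has lately attracted renewed
attention in CR and K\"ahler geometry. In this note we find a new way for it to
vanish. It shows that, already in complex dimension three, the vanishing does
not force the curvature to have the special form seen in earlier examples.

Let $\Omega\subset\C^n$ be a smoothly bounded strictly pseudoconvex domain with
positive defining function $\rho$. By Fefferman~\cite{fef}, its Bergman kernel
on the diagonal has the form $\Phi\rho^{-n-1}+\Psi\log\rho$, with $\Phi$ and
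$\Psi$ smooth up to the boundary. An open piece of $\partial\Omega$ is
\textit{Bergman logarithmically flat} if $\Psi$ vanishes to infinite order
along it. This is a local property of the CR structure. Ramadanov's
conjecture~\cite{ram}, in its usual form, says that if all of $\partial\Omega$
has this property then $\partial\Omega$ is spherical. For $n=2$ even the local
statement is true, by work of Burns, Graham and Boutet de
Monvel~\cite{graham,bdm}.

For $n\geq3$ the local statement is false. Engli\v{s}--Zhang~\cite{ez} showed
that circle bundles over compact Hermitian symmetric spaces are
logarithmically flat. Ebenfelt--Xiao--Xu~\cite{exx1,exx2} extended this to
compact locally homogeneous bases and to arbitrary locally symmetric ones, and
Lu--Shi~\cite[Appendix A]{ls} found an inhomogeneous example over the blow-up
of projective space at a point. When $n=3$ the Chern--Moser tensor is a
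trace-free symmetric endomorphism of a three-dimensional real vector space. In
each of these examples it either has constant eigenvalues or, because of
rotational symmetry, a repeated one. One is led to ask whether logarithmic
flatness always imposes such a restriction. If it did, a local classification
would offer a route to Ramadanov's conjecture in $\C^3$.

It does not. For integers $p\geq0$ and $q\geq1$ put $m=1+p+q$, write
$s=(t,u,v)\in\R\times\R^p\times\R^q$, and set
\begin{equation}
\label{eq:phi}
\phi(s)=\frac{1+|u|^2}{t}+t|v|^2,\qquad \delta=1-t^2|v|^2,\qquad
\DD=\{t>0,\ \delta>0\}.
\end{equation}
Let $g_{p,q}$ be the K\"ahler metric with potential $\phi(z+\overline z)$ on
$\{z\in\C^m: z+\overline z\in\DD\}$, and let
$$
M_{p,q}=\{(z,w)\in\C^m\times\C:\ z+\overline z\in\DD,\quad
w+\overline w=\phi(z+\overline z)\}.
$$
We write $a_j$ and $\at_j$ for the ordinary and the canonically twisted
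Tian--Yau--Zelditch coefficients of a K\"ahler metric; their definitions are
recalled in \S~\ref{sec:prelim}.

\begin{thm}
\label{thm:main}
The hypersurface $M_{p,q}\subset\C^{m+1}$ is strictly pseudoconvex, and no
nonempty open subset of it is spherical.

If $q-p\in\{1,3\}$, then $M_{p,q}$ is Bergman logarithmically flat. More
precisely, $g_{p,q}$ has $\at_j\equiv0$ for all $j\geq2$, and
$$
\at_1=-\frac{pt}{2\delta}\quad\text{if $q=p+1$},\qquad
\at_1=-\frac{qt}{2\delta}\quad\text{if $q=p+3$}.
$$
For all other $(p,q)$, no nonempty open subset of $M_{p,q}$ is Bergman
logarithmically flat.
\end{thm}

The proof computes the weighted Bergman kernels of the base through the Laplace
transform, a classical method for tubes which was applied to the logarithmic
term of Reinhardt domains by Nakazawa~\cite{nak}. Integrating out $u$ and $v$
leaves a Bessel function $K_\nu$ of order $\nu=1+(p-q)/2$. The point of
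\eqref{eq:phi} is that each variable $v_j$ \textit{lowers} this order. One can
therefore reach $\nu=\pm\frac12$, where the asymptotic series of $K_\nu$ has a
single term. The same property of $K_{1/2}$ underlies Huygens' principle in
three space dimensions.

The smallest case, $p=0$ and $q=1$, is an open piece of the tube over the
quartic surface $tY=1+t^2v^2$ in $\R^3$. It answers the question above.

\begin{thm}
\label{thm:surface}
Let $\sigma=t|v|\in[0,1)$.

\textnormal{(a)} The Chern--Moser tensor of the Bergman logarithmically flat
hypersurface $M_{0,1}\subset\C^3$ has eigenvalues proportional to
$$
2,\qquad -1+3\sigma,\qquad -1-3\sigma .
$$
They are distinct wherever $\sigma\neq0$.

\textnormal{(b)} No nonempty open subset of $M_{0,1}$ is locally homogeneous,
or is CR equivalent to an open subset of a circle bundle over a K\"ahler
surface with a radial potential.

\textnormal{(c)} The K\"ahler surface $g_{0,1}$ has $a_j\equiv\at_j\equiv0$ for
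every $j\geq1$. It is nowhere locally holomorphically isometric to a metric
with a radial potential, in particular to the flat metric or to a multiple of
the Simanca metric.
\end{thm}

Part (c) should be compared with the work of Cannas Aghedu--Loi~\cite{cl}, who
proved that all $a_j$, $j\geq1$, vanish for the Simanca metric on the blow-up of
$\C^2$. Loi--Salis--Zuddas~\cite{lsz} characterised that metric among radial
scalar-flat metrics by its Tian--Yau--Zelditch coefficients, and
Loi--Mossa--Zuddas~\cite{lmz} classified radial constant scalar curvature
surfaces with finite expansion. We know of no earlier K\"ahler surface with
vanishing coefficients that is not locally radial. The metric $g_{0,1}$ has two
commuting holomorphic Killing fields, so in a local characterisation of the
Simanca metric radial symmetry cannot be relaxed to toric symmetry.

These results are local and fall short of the global problems that motivate
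them. The hypersurfaces $M_{p,q}$ are noncompact, and their Levi forms
degenerate as $\delta\to0$. We neither prove nor disprove Ramadanov's
conjecture, or its analogue for circle bundles over projective space due to
Lu--Tian~\cite{lt}. What Theorem~\ref{thm:surface} shows is that a proof of
either cannot begin by deducing local homogeneity, or a repeated curvature
eigenvalue, from the local equations.

\textit{Layout of the paper.} In \S~\ref{sec:prelim} we state the known results
that we use. In \S~\ref{sec:laplace} we compute the Laplace transform of
$e^{-k\phi}$ and reduce the Bergman kernels to a Gaussian integral.
Theorem~\ref{thm:main} is proved in \S~\ref{sec:main} and
Theorem~\ref{thm:surface} in \S~\ref{sec:surface}. In \S~\ref{sec:check} we
test the smallest example against Lu's curvature formulae. An elementary
computation of three coefficients is left to the Appendix.

\textit{Notations.} Lebesgue measure on $\C^m$ is $d\lambda$. A function of
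$s\in\R^m$ is regarded as a function of $z$ through $s=z+\overline z$, so that
$g_{i\overline j}=\phi_{ij}$. We put
$x^{\underline r}=x(x-1)\cdots(x-r+1)$ and sum over repeated indices. The
letters $c$ and $C$ denote positive constants independent of $k$.

\section{Bergman densities and CR curvature}
\label{sec:prelim}

\subsection{The two expansions}
Let $\phi$ be smooth and strictly plurisubharmonic on a pseudoconvex domain
$U\subset\C^m$. Let $g$ be the metric $(\phi_{i\overline j})$ and let
$G=\det(\phi_{i\overline j})$. For a positive function $\chi$, denote by
$P^\chi_k$ the reproducing kernel, restricted to the diagonal, of the
holomorphic functions in $L^2(U,\chi e^{-k\phi}d\lambda)$. The ordinary and
the canonically twisted Bergman densities are
$$
\BB_k=e^{-k\phi}P^G_k,\qquad \widetilde\BB_k=G^{-1}e^{-k\phi}P^1_k .
$$
The circle bundle associated to $\phi$ is
$S_\phi=\{(z,\zeta):|\zeta|^2e^{\phi(z)}=1\}$.

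\begin{thm}[Ebenfelt--Xiao--Xu]
\label{thm:exx}
\textnormal{(a)} Suppose that the Ricci curvature of $g$ is bounded below. Then,
locally uniformly as $k\to\infty$,
$$
\BB_k\sim\Bigl(\frac k\pi\Bigr)^m\sum_{j\geq0}a_jk^{-j},\qquad
\widetilde\BB_k\sim\Bigl(\frac k\pi\Bigr)^m\sum_{j\geq0}\at_jk^{-j},
$$
where $a_j$ and $\at_j$ are universal polynomials in the curvature of $g$ and
its covariant derivatives.

\textnormal{(b)} $S_\phi$ is Bergman logarithmically flat if and only if
$\at_j\equiv0$ for all $j\geq m+2$.
\end{thm}

Part (a) is \cite[Proposition 1.1]{exx2} together with
\cite[Proposition 1.5]{exx1}; it applies because a pseudoconvex domain carries a
complete K\"ahler metric. Part (b) is \cite[Theorems 1.9 and 1.12]{exx1}; see
also the summary in \cite[\S~1]{exx2}. Since the coefficients are local, we may
compute them on any convenient $U$. Since $\zeta=e^{-w}$ maps $M_{p,q}$ locally
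biholomorphically onto $S_\phi$, part (b) applies to $M_{p,q}$ and to its open
subsets.

\subsection{The Chern--Moser tensor}
For a potential depending only on $s=z+\overline z$, the curvature tensor is
\begin{equation}
\label{eq:curv}
R_{i\overline jk\overline l}=-\phi_{ijkl}+\phi^{ab}\phi_{ika}\phi_{jlb},
\end{equation}
where $(\phi^{ab})$ is the inverse of the Hessian. Its totally trace-free part
is the Bochner tensor. Webster~\cite{webster} showed that the Bochner tensor of
$g$ is the Chern--Moser tensor of $S_\phi$. For $m\geq2$ that tensor vanishes on
an open set exactly when the set is spherical~\cite{cm}.

When $m=2$ we regard it as a quadratic form on the three-dimensional space of
trace-free Hermitian tensors $H^{i\overline j}$, with norm $\tr H^2$. A CR
equivalence multiplies the three eigenvalues of this form by a common positive
factor.

\section{The Laplace transform}
\label{sec:laplace}

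\subsection{Completing the squares}
From now on $\phi$ is the function \eqref{eq:phi}. Write
$\xi=(\tau,\alpha,\beta)$ for the variables dual to $(t,u,v)$, and put
$$
A=-\tau-\tfrac14|\alpha|^2,\qquad B=1-\tfrac14|\beta|^2 .
$$
On the whole half-space $\HH=\{t>0\}$ we have the identity
\begin{equation}
\label{eq:squares}
s\cdot\xi-\phi(s)=-At-\frac Bt-\frac1t\Bigl|u-\frac{t\alpha}2\Bigr|^2
-t\Bigl|v-\frac\beta{2t}\Bigr|^2 .
\end{equation}
Suppose that $A,B>0$. Then the right-hand side has maximum $-2\sqrt{AB}$ on
$\HH$, attained only at
$$
t=\sqrt{B/A},\qquad u=t\alpha/2,\qquad v=\beta/(2t),
$$
which is a point of $\DD$. Its superlevel sets in $\HH$ are compact, locally
uniformly in $\xi$. Conversely, for $s\in\DD$ the point $\xi=\nabla\phi(s)$ has
\begin{equation}
\label{eq:grad}
A=\delta/t^2,\qquad B=\delta,\qquad\alpha=2u/t,\qquad\beta=2tv .
\end{equation}

\begin{lem}
\label{lem:hess}
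The Hessian of $\phi$ is positive definite on $\DD$, and
$G=2^m\delta\,t^{q-p-3}$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:squares} twice at its maximum and using
\eqref{eq:grad} gives
$$
\phi_{ij}\,ds^ids^j=\frac{2\delta}{t^3}\,dt^2
+\frac2t\Bigl|du-\frac ut\,dt\Bigr|^2+2t\Bigl|dv+\frac vt\,dt\Bigr|^2 .
$$
Both assertions can be read off from this.
\end{proof}

For a function $\chi$ on $\HH$, and $A,B>0$, let
$$
I^\chi_k(\xi)=\int_\HH e^{k(s\cdot\xi-\phi(s))}\chi(s)\,ds .
$$
Set
$$
\nu=1+\frac{p-q}2,\qquad\Lambda=4\nu^2-1,
$$
and define $\kappa$ by $K_\nu(x)=\sqrt{\pi/2x}\;e^{-x}\kappa(1/8x)$. By
\cite[(10.40.2), (10.39.2)]{dlmf}, $\kappa$ has a complete asymptotic expansion
\begin{equation}
\label{eq:kappa}
\kappa(x)\sim1+\Lambda x+\frac{\Lambda(\Lambda-8)}2x^2
+\frac{\Lambda(\Lambda-8)(\Lambda-24)}6x^3+\cdots\qquad(x\downarrow0),
\end{equation}
and $\kappa\equiv1$ if $\Lambda=0$. Note that $\Lambda=0$ exactly when
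$q-p\in\{1,3\}$.

\begin{lem}
\label{lem:laplace}
For $A,B>0$,
\begin{equation}
\label{eq:I}
I^1_k(\xi)=\Bigl(\frac\pi k\Bigr)^{m/2}A^{-\nu/2-1/4}B^{\nu/2-1/4}\,
e^{-2k\sqrt{AB}}\;\kappa\Bigl(\frac1{16k\sqrt{AB}}\Bigr).
\end{equation}
If $(p,q)=(0,1)$ and $G=4(t^{-2}-v^2)$ is extended to $\HH$ by this formula,
then
\begin{equation}
\label{eq:IG}
I^G_k(\xi)=4A\,I^1_k(\xi).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:squares}, the integrals in $u$ and $v$ are Gaussian and contribute
$(\pi t/k)^{p/2}(\pi/kt)^{q/2}$. The remaining integral is
$$
\int_0^\infty t^{\nu-1}e^{-k(At+B/t)}\,dt=2(B/A)^{\nu/2}K_\nu(2k\sqrt{AB}),
$$
by \cite[(10.32.10)]{dlmf}. This gives \eqref{eq:I}.

If $(p,q)=(0,1)$, then $G=-4\phi_t$ and $A=-\tau$. The integral over $\HH$ of
$\partial_te^{k(s\cdot\xi-\phi)}=k(\tau-\phi_t)e^{k(s\cdot\xi-\phi)}$ is zero,
which is \eqref{eq:IG}.
\end{proof}

\subsection{Localisation}
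The function $\phi$ is not convex on all of $\HH$, so $I_k^\chi$ is not itself
the norm in a Bergman space of $g_{p,q}$. Asymptotically, however, it may be
used as one. Fix $s\in\DD$ and an open ball $V$ with $s\in V\Subset\DD$. We form
the kernels $P_k^\chi$ on the convex tube $U=\{z:z+\overline z\in V\}$, on which
the Ricci curvature is bounded.

\begin{prop}
\label{prop:local}
Let $\chi=1$, or let $(p,q)=(0,1)$ and $\chi=G$. For every sufficiently small
compact neighbourhood $\NN$ of $\xi_0=\nabla\phi(s)$,
\begin{equation}
\label{eq:local}
e^{-k\phi(s)}P^\chi_k(s)=\Bigl(\frac k\pi\Bigr)^m
\int_\NN\frac{e^{k(s\cdot\xi-\phi(s))}}{I^\chi_k(\xi)}\,d\xi+O(e^{-ck}).
\end{equation}
\end{prop}

\begin{proof}
Let $J_k(\xi)$ be defined like $I^\chi_k(\xi)$, but with the integral taken over
$V$. It is positive for every $\xi\in\R^m$.

We first bound $J_k$ from below outside $\NN$. There $|\xi-\xi_0|\geq r$ for some
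$r>0$. Let $e=(\xi-\xi_0)/|\xi-\xi_0|$, and let $s'$ lie in the ball with centre
$s+\eta e$ and radius $\eta/2$, where $\eta>0$ is small. By Taylor's theorem,
$$
(s'\cdot\xi-\phi(s'))-(s\cdot\xi-\phi(s))
\geq\tfrac12\eta|\xi-\xi_0|-C\eta^2\geq\tfrac14\eta|\xi-\xi_0|
$$
once $\eta\leq r/(4C)$. Fixing such an $\eta$ and integrating over this ball, we
get
\begin{equation}
\label{eq:tail}
\frac{e^{k(s\cdot\xi-\phi(s))}}{J_k(\xi)}\leq Ce^{-k\eta|\xi-\xi_0|/4}
\qquad(\xi\notin\NN).
\end{equation}

Next we express the kernel through $J_k$. The weight $\chi e^{-k\phi}$ is
bounded above and below on $U$. By the sub-mean value inequality, a square
integrable holomorphic function $f$ on $U$ belongs to the Hardy space of the tube
over each smaller ball. Hence $f(z)=\int e^{z\cdot\xi}h(\xi)\,d\xi$ for a unique
$h$, by the Paley--Wiener theorem \cite[Chapter III, Theorem 2.3]{sw}.
Plancherel's theorem in the imaginary directions gives
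$$
\int_U|f|^2\chi e^{-k\phi}\,d\lambda
=\pi^m\int_{\R^m}|h(\xi)|^2J_k(\xi/k)\,d\xi .
$$
Conversely, every $h$ for which the right-hand side is finite defines such an
$f$. This follows from the Cauchy--Schwarz inequality and \eqref{eq:tail}, which
holds locally uniformly in $s\in V$. Evaluating the norm of the functional
$f\mapsto f(z)$ and rescaling $\xi$, we obtain
$$
e^{-k\phi(s)}P^\chi_k(s)=\Bigl(\frac k\pi\Bigr)^m
\int_{\R^m}\frac{e^{k(s\cdot\xi-\phi(s))}}{J_k(\xi)}\,d\xi .
$$
By \eqref{eq:tail}, the complement of $\NN$ contributes $O(e^{-ck})$.

Finally we compare $J_k$ with $I_k^\chi$ on $\NN$. If $\NN$ is small, then $A$
and $B$ are bounded away from zero on $\NN$, and the maximum point of
\eqref{eq:squares} stays in a compact subset of $V$. Consequently
$s'\cdot\xi-\phi(s')\leq-2\sqrt{AB}-c$ for $s'\in\HH\setminus V$ and
$\xi\in\NN$. Also $\int_\HH e^{s'\cdot\xi-\phi(s')}|\chi(s')|\,ds'$ is bounded
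on $\NN$. Therefore
$$
|I^\chi_k-J_k|\leq Ce^{-2k\sqrt{AB}}e^{-ck}.
$$
For large $k$, Lemma~\ref{lem:laplace} gives
$I^\chi_k\geq ck^{-m/2}e^{-2k\sqrt{AB}}$. So $J_k=I^\chi_k(1+O(e^{-ck}))$ on
$\NN$, with a smaller $c$. The integrand of \eqref{eq:local} is $O(k^{m/2})$, and
the proposition follows.
\end{proof}

\section{The twisted coefficients (proof of Theorem~\ref{thm:main})}
\label{sec:main}

\subsection{A formula for all coefficients}
Laplace's method and \eqref{eq:kappa} show that, for any small fixed $r>0$,
\begin{equation}
\label{eq:F}
\frac1{\sqrt{\pi\epsilon}}\int_{1-r}^{1+r}
\frac{a^{\nu+3/2}}{\kappa(\epsilon/16a)}\,e^{-(a-1)^2/\epsilon}\,da
\sim\sum_{j\geq0}f_j\epsilon^j\qquad(\epsilon\downarrow0),
\end{equation}
with numbers $f_j$ depending only on $\nu$. The first four are computed in the
Appendix:
\begin{equation}
\label{eq:fj}
f_0=1,\qquad f_1=\frac{2\nu+1}4,\qquad f_2=0,\qquad f_3=-\frac\Lambda{64}.
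\end{equation}
If $\Lambda=0$, then $\kappa\equiv1$ and the integrand of \eqref{eq:F} is $a^2$
or $a$ times a Gaussian. In that case $f_j=0$ for all $j\geq2$.

\begin{prop}
\label{prop:coeff}
Let $\Delta$ be the Euclidean Laplacian in $\omega\in\R^q$, and let
$B=1-|\omega|^2$. Then for every $N\geq0$,
\begin{equation}
\label{eq:coeff}
\at_N=\frac{t^N}\delta\sum_{i+j=N}\frac{f_j}{4^i\,i!}\,
\Delta^i\bigl(B^{1-j}\bigr)\Big|_{\omega=tv}.
\end{equation}
\end{prop}

\begin{proof}
With $s=(t,u,v)$ fixed, introduce coordinates $(a,\alpha,\omega)$ near $\xi_0$
by
$$
\omega=\beta/2,\qquad A=a^2B/t^2 .
$$
By \eqref{eq:grad}, $\xi_0$ corresponds to $(1,2u/t,tv)$. We take $\NN$ to be a
product of small balls about this point. We have
$$
d\xi=2^{q+1}aBt^{-2}\,da\,d\alpha\,d\omega,\qquad\sqrt{AB}=aB/t,
$$
and \eqref{eq:squares} becomes
$$
s\cdot\xi-\phi(s)+2\sqrt{AB}
=-\frac Bt(a-1)^2-\frac t4\Bigl|\alpha-\frac{2u}t\Bigr|^2-\frac1t|\omega-tv|^2 .
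$$
Put $\epsilon=t/(kB)$. By \eqref{eq:I}, the integral in \eqref{eq:local} for
$\chi=1$ equals
\begin{equation}
\label{eq:gauss}
\Bigl(\frac k\pi\Bigr)^{m/2}\frac{2^{q+1}}{t^{\nu+5/2}}\int_\NN
\frac{B^{3/2}a^{\nu+3/2}}{\kappa(\epsilon/16a)}\,
e^{-\frac{(a-1)^2}\epsilon-\frac{kt}4|\alpha-\frac{2u}t|^2
-\frac kt|\omega-tv|^2}\,da\,d\alpha\,d\omega .
\end{equation}

We integrate in the three groups of variables in turn. The integral in $\alpha$
is $(4\pi/kt)^{p/2}$, up to an exponentially small error. By \eqref{eq:F}, the
integral in $a$, including the factor $B^{3/2}$, has the expansion
$$
\Bigl(\frac{\pi t}k\Bigr)^{1/2}\sum_jf_j\Bigl(\frac tk\Bigr)^jB^{1-j},
$$
uniformly in $\omega$. For a smooth function $f$ of $\omega$, the last integral
has the expansion
$$
\int f(\omega)e^{-\frac kt|\omega-tv|^2}d\omega\sim
\Bigl(\frac{\pi t}k\Bigr)^{q/2}\sum_i\frac1{i!}\Bigl(\frac t{4k}\Bigr)^i
(\Delta^if)(tv).
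$$
The powers of $k/\pi$ in front cancel. The remaining factor is
$$
2^{p+q+1}\,t^{-\nu-2+(q-p)/2}=2^mt^{q-p-3}=G/\delta,
$$
by Lemma~\ref{lem:hess}. Dividing \eqref{eq:local} by $G$ and comparing with
Theorem~\ref{thm:exx}(a) gives \eqref{eq:coeff}.
\end{proof}

\subsection{The flat cases}
Let $\Lambda=0$, so that only $j=0$ and $j=1$ occur in \eqref{eq:coeff}. Since
$\Delta B=-2q$ and $\Delta^2B=0$, we get $\at_N=0$ for $N\geq2$ and
$$
\at_1=\frac t\delta\Bigl(f_1-\frac q2\Bigr).
$$
Here $f_1=\frac12$ if $q=p+1$, and $f_1=0$ if $q=p+3$. These are the values
stated in Theorem~\ref{thm:main}. By Theorem~\ref{thm:exx}(b), $M_{p,q}$ is
Bergman logarithmically flat.

\subsection{The remaining cases}
Let $\Lambda\neq0$ and $N\geq3$. In \eqref{eq:coeff} the terms $j=0$ and $j=1$
vanish as before, and the term $j=2$ vanishes because $f_2=0$. For $j\geq3$,
induction on $i$ gives
$$
\Delta^i\bigl(B^{1-j}\bigr)
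=\frac{(j+2i-2)!}{(j-2)!}\,\frac{(4|\omega|^2)^i}{B^{\,j+2i-1}}
+O\bigl(B^{-(j+2i-2)}\bigr)\qquad(|\omega|\uparrow1).
$$
As $i=N-j$, the $j$th term has a pole of order at most $2N-j-1$. The order
$2N-4$ is reached only for $j=3$, and there it is reached because $f_3\neq0$.
Hence $\at_N$ does not vanish identically. It is real analytic and $\DD$ is
connected, so it vanishes identically on no open set. Taking $N=m+2$ in
Theorem~\ref{thm:exx}(b) proves the last assertion of Theorem~\ref{thm:main}.

\subsection{Nonsphericity}
Strict pseudoconvexity is Lemma~\ref{lem:hess}. At $s=(1,0,0)$ the Hessian is
twice the identity, so $X=\partial_t$ and $Y=\partial_{v_1}$ are orthogonal. The
Bochner tensor differs from the curvature tensor by terms that each contain a
factor of the metric. The two tensors therefore agree on
$(X,\overline Y,X,\overline Y)$. By \eqref{eq:curv} their common value is
$$
\tfrac12\,\phi_{ttt}\,\phi_{tv_1v_1}=-6 .
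$$
So the Chern--Moser tensor is not identically zero, and by real analyticity it
vanishes identically on no open set. This completes the proof of
Theorem~\ref{thm:main}.

\begin{rem}
The flat hypersurfaces $M_{p,q}$ have odd ambient dimension. Adding a summand
$|z_{m+1}|^2$ to the potential multiplies $\widetilde\BB_k$ by $k/\pi$ and leaves
the component of the Bochner tensor just computed unchanged. We thus obtain
nonspherical logarithmically flat hypersurfaces of this kind in $\C^n$ for every
$n\geq3$.
\end{rem}

\section{The quartic in $\C^3$ (proof of Theorem~\ref{thm:surface})}
\label{sec:surface}

In this section $(p,q)=(0,1)$, so that $m=2$, $\nu=\frac12$ and
$\phi=1/t+tv^2$.

\subsection{The ordinary coefficients}
Theorem~\ref{thm:main} already gives $\at_j=0$ for $j\geq1$. To find $a_j$ we
use Proposition~\ref{prop:local} with $\chi=G$. By \eqref{eq:IG}, the integrand
of \eqref{eq:gauss} is then divided by $4A=4a^2B/t^2$. Since $\kappa\equiv1$,
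$$
\BB_k=\Bigl(\frac k\pi\Bigr)^3\frac1t\int_\NN
B^{1/2}e^{-\frac{kB}t(a-1)^2-\frac kt(\omega-tv)^2}\,da\,d\omega+O(e^{-ck}).
$$
Up to exponentially small errors, the integral in $a$, including the factor
$B^{1/2}$, is $\sqrt{\pi t/k}$, and so is the integral in $\omega$. Therefore
$$
\BB_k=(k/\pi)^2+O(e^{-ck}),
$$
and $a_j=0$ for all $j\geq1$. In particular the scalar curvature, which equals
$2a_1$~\cite{lu}, is zero.

\subsection{The curvature}
The map $(t,v)\mapsto(\mu t,v/\mu)$ divides $\phi$ by $\mu$, and $v\mapsto-v$
preserves $\phi$. It is therefore enough to work at the point $t=1$, $v=\sigma$,
where $\delta=1-\sigma^2$. There
$$
(\phi_{ij})=2\begin{pmatrix}1&\sigma\\ \sigma&1\end{pmatrix},\qquad
(\phi^{ij})=\frac1{2\delta}\begin{pmatrix}1&-\sigma\\-\sigma&1\end{pmatrix}.
$$
The only nonzero derivatives of orders three and four are
$$
\phi_{ttt}=-6,\qquad\phi_{tvv}=2,\qquad\phi_{tttt}=24 .
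$$

Let $\RR(H)=R_{i\overline jk\overline l}H^{i\overline j}H^{k\overline l}$. If $H$
is trace-free and Hermitian then $H^2$ is a multiple of the identity, so the Ricci
part of the curvature contributes to $\RR(H)$ only through the scalar curvature.
Thus $\RR$ is the quadratic form of the Bochner tensor, and its three eigenvalues
add up to zero. Choose a real orthonormal basis $e_1,e_2$, and in this basis put
$$
H_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
H_2=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad
H_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

The components \eqref{eq:curv} are real, so $\RR$ is invariant under
$H\mapsto\overline H$, and $H_2$ is an eigenvector. Its eigenvalue is
$R_{1\overline22\overline1}-R_{1\overline21\overline2}$. Passing to the
coordinate basis, this is
$$
\frac{\phi^{ab}(\phi_{tva}\phi_{tvb}-\phi_{tta}\phi_{vvb})}G
=\frac1{4\delta}\Bigl(\frac2\delta+\frac6\delta\Bigr)=\frac2{\delta^2}.
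$$
The other two eigenvalues therefore have mean $-1/\delta^2$.

Let $Z=(e_1+ie_2)/\sqrt2$, so that $Z\otimes Z=(H_3+iH_1)/2$, and extend $\RR$
complex bilinearly. Half the difference of the two remaining eigenvalues is
$|\RR(Z\otimes Z)|$. Write $Z=x\partial_t+y\partial_v$. This vector is null for
the bilinear form $\phi_{ij}$ and has Hermitian length one. Hence
$$
x^2+2\sigma xy+y^2=0,\qquad|x|^2=|y|^2=\frac1{4\delta}.
$$
The covector $\phi_{ika}Z^iZ^k$ has components $(2y^2-6x^2,\ 4xy)$. Using
$2\sigma xy=-(x^2+y^2)$, its square with respect to $\phi^{ab}$ is
$$
\frac{(2y^2-6x^2)^2-8\sigma xy(2y^2-6x^2)+16x^2y^2}{2\delta}
=\frac{6(x^2-y^2)^2}\delta=-24x^2y^2 .
$$
By \eqref{eq:curv},
$$
\RR(Z\otimes Z)=-24x^4-24x^2y^2=48\sigma x^3y,
$$
which has modulus $3\sigma/\delta^2$. Restoring $t$, the eigenvalues of the
Bochner tensor are
\begin{equation}
\label{eq:eigen}
\frac{2t}{\delta^2},\qquad\frac{(-1+3\sigma)t}{\delta^2},\qquad
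\frac{(-1-3\sigma)t}{\delta^2}.
\end{equation}
This proves part (a).

\subsection{Inequivalence}
As $0\leq\sigma<1$, the eigenvalues in \eqref{eq:eigen} are listed in decreasing
order. The ratio of the second to the first is $(3\sigma-1)/2$. It is a pointwise
CR invariant and is constant on no open set. So no open subset of $M_{0,1}$ is
locally homogeneous.

Now take a K\"ahler surface with a potential of the form $f(|z_1|^2+|z_2|^2)$.
After a unitary change of coordinates a given point is $(z_1,0)$, and it is fixed
by the isometries $z_2\mapsto e^{i\theta}z_2$. These act on trace-free Hermitian
tensors by all rotations about one axis. The Bochner tensor therefore has a
repeated eigenvalue at every point. Every nonempty open subset of $\DD$ contains
points with $\sigma\neq0$, where the eigenvalues \eqref{eq:eigen} are distinct.
This proves the rest of (b). It also completes the proof of (c), because the flat
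metric and the Simanca metric are radial on dense open sets.

\section{Example: the second coefficient from the curvature}
\label{sec:check}

The vanishing of $a_1$ and $a_2$ for $g_{0,1}$ can be confirmed without Laplace
transforms. Lu's formulae~\cite{lu} are
$$
a_1=\frac R2,\qquad
a_2=\frac13\Delta_gR+\frac1{24}\bigl(|\Rm|^2-4|\Ric|^2+3R^2\bigr),
$$
where $R$ is the scalar curvature. The Ricci tensor is minus the Hessian of
$\log G=\log4(t^{-2}-v^2)$. At $t=1$, $v=\sigma$ it equals
$$
\frac2{\delta^2}\begin{pmatrix}3\sigma^2-1&2\sigma\\2\sigma&1+\sigma^2
\end{pmatrix}.
$$
Its trace with respect to $g$ is zero, so $a_1=0$. Its determinant divided by
$G=4\delta$ is $-(1+3\sigma^2)/\delta^4$, so
$$
|\Ric|^2=\frac{2(1+3\sigma^2)}{\delta^4}.
$$
By \eqref{eq:eigen}, the Bochner tensor has squared norm
$6(1+3\sigma^2)/\delta^4$. On a scalar-flat K\"ahler surface $|\Rm|^2$ is the sum
of these two quantities. Thus $|\Rm|^2=4|\Ric|^2$ and $a_2=0$, in agreement with
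Theorem~\ref{thm:surface}.

\appendix
\section{The coefficients $f_j$}

We prove \eqref{eq:fj}. Inverting \eqref{eq:kappa} gives
$1/\kappa(x)\sim\sum_le_lx^l$, where
$$
e_0=1,\quad e_1=-\Lambda,\quad e_2=\frac{\Lambda(\Lambda+8)}2,\quad
e_3=-\frac{\Lambda(\Lambda^2+16\Lambda+192)}6 .
$$
The average of $a^r$ against the normalised Gaussian in \eqref{eq:F} has the
expansion $\sum_ir^{\underline{2i}}(\epsilon/4)^i/i!$. With $\gamma=\nu+\frac32$
we therefore have
$$
f_j=\sum_{l+i=j}\frac{e_l}{16^l}\,\frac{(\gamma-l)^{\underline{2i}}}{4^i\,i!}.
$$
Note that $(\gamma-1)(\gamma-2)=\Lambda/4$ and
$\gamma(\gamma-3)=(\Lambda-8)/4$. Hence $f_0=1$, and
\begin{align*}
f_1&=\frac{\gamma(\gamma-1)}4-\frac\Lambda{16}=\frac{2\nu+1}4,\\
f_2&=\frac{\Lambda(\Lambda-8)}{512}-\frac{\Lambda^2}{256}
+\frac{\Lambda(\Lambda+8)}{512}=0 .
\end{align*}
In the same way $f_3=\Lambda Q/24576$, where
\begin{align*}
Q={}&(4\nu^2-9)(2\nu-5)(2\nu-7)-3\Lambda(2\nu-3)(2\nu-5)\\
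&+3(\Lambda+8)(2\nu-1)(2\nu-3)-(\Lambda^2+16\Lambda+192).
\end{align*}
The first term of $Q$ is $16\nu^4-96\nu^3+104\nu^2+216\nu-315$. The second and
third add up to $96\nu^3-48\nu^2-216\nu+108$. The fourth is
$-(16\nu^4+56\nu^2+177)$. So $Q=-384$ and $f_3=-\Lambda/64$.

\begin{thebibliography}{EXX26}

\bibitem[BdM93]{bdm}
L.~Boutet de Monvel, {\em Singularity of the Bergman kernel}, Complex Geometry,
Lecture Notes in Pure and Appl. Math., vol. 143, Dekker, 1993, pp.~13--29.

\bibitem[CAL18]{cl}
F.~Cannas Aghedu and A.~Loi, {\em The Simanca metric admits a regular
quantization}, {\tt arXiv:1809.04431}.

\bibitem[CM74]{cm}
S.~S. Chern and J.~K. Moser, {\em Real hypersurfaces in complex manifolds}, Acta
Math. {\bf 133} (1974), 219--271.

\bibitem[DLMF]{dlmf}
{\em NIST Digital Library of Mathematical Functions}, Chapter 10.

\bibitem[EXX]{exx1}
P.~Ebenfelt, M.~Xiao and H.~Xu, {\em Bergman logarithmically flat and
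obstruction flat hypersurfaces and their CR structures}; results numbered as
quoted in \cite{exx2}.

\bibitem[EXX26]{exx2}
P.~Ebenfelt, M.~Xiao and H.~Xu, {\em Szeg\H{o} kernels and logarithmic flatness
of K\"ahler metrics}, {\tt arXiv:2611.27099}.

\bibitem[EZ10]{ez}
M.~Engli\v{s} and G.~Zhang, {\em Ramadanov conjecture and line bundles over
compact Hermitian symmetric spaces}, Math. Z. {\bf 264} (2010), 901--912.

\bibitem[Fef74]{fef}
C.~Fefferman, {\em The Bergman kernel and biholomorphic mappings of pseudoconvex
domains}, Invent. Math. {\bf 26} (1974), 1--65.

\bibitem[Gra87]{graham}
C.~R. Graham, {\em Scalar boundary invariants and the Bergman kernel}, Complex
Analysis II, Lecture Notes in Math., vol. 1276, Springer, 1987, pp.~108--135.

\bibitem[LMZ19]{lmz}
A.~Loi, R.~Mossa and F.~Zuddas, {\em Finite TYCZ expansions and cscK metrics},
{\tt arXiv:1903.07679}.

\bibitem[LSZ18]{lsz}
A.~Loi, F.~Salis and F.~Zuddas, {\em On the third coefficient of TYZ expansion
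for radial scalar flat metrics}, J. Geom. Phys. {\bf 133} (2018), 210--218.

\bibitem[Lu00]{lu}
Z.~Lu, {\em On the lower order terms of the asymptotic expansion of
Tian--Yau--Zelditch}, Amer. J. Math. {\bf 122} (2000), 235--273.

\bibitem[LS26]{ls}
Z.~Lu and Y.~Shi, {\em Local rigidity of Bergman logarithmic flatness on compact
Hermitian symmetric spaces}, {\tt arXiv:2611.14507}.

\bibitem[LT04]{lt}
Z.~Lu and G.~Tian, {\em The log term of the Szeg\H{o} kernel}, Duke Math. J.
{\bf 125} (2004), 351--387.

\bibitem[Nak94]{nak}
N.~Nakazawa, {\em Asymptotic expansion of the Bergman kernel for strictly
pseudoconvex complete Reinhardt domains in $\C^2$}, Osaka J. Math. {\bf 31}
(1994), 291--329.

\bibitem[Ram81]{ram}
I.~P. Ramadanov, {\em A characterization of the balls in $\C^n$ by means of the
Bergman kernel}, C. R. Acad. Bulgare Sci. {\bf 34} (1981), 927--929.

\bibitem[SW71]{sw}
E.~M. Stein and G.~Weiss, {\em Introduction to Fourier analysis on Euclidean
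spaces}, Princeton University Press, 1971.

\bibitem[Web77]{webster}
S.~M. Webster, {\em On the pseudo-conformal geometry of a K\"ahler manifold},
Math. Z. {\bf 157} (1977), 265--270.

\end{thebibliography}

\end{document}
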